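\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calK}{\mathcal{K}}

\title{Multi-shop Ski Rental with Arbitrary\\ Entry Fees and Switching Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study multi-shop ski rental when both the entry fees and the switching costs are arbitrary. This model contains the four problems introduced by Ai et al., two of which they left without an algorithm, and it contains non-additive multislope ski rental. We prove that the optimal competitive ratio of every instance is the reciprocal of the value of an explicit convex program of polynomial size. The optimal mixed strategy can be chosen to make one kind of switch at a time, with a piecewise exponential density. A strategy within a factor $1+\eps$ of optimal can be computed in time polynomial in the input length and $\log(1/\eps)$. For entry fees without switching, we reduce the problem to one dimension and solve it in nearly linear time. With arbitrary switching costs, computing the ratio is at least as hard as computing the value of a matrix game.
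\end{abstract}

\section{INTRODUCTION}

A consumer who does not know how long she will ski can pay rent for as long as the trip lasts, or pay once for a pair of skis. This is the ski rental problem. Her strategy is judged by its competitive ratio: the worst ratio of her expected cost to the cost of someone who knows the length of the trip. In the classic problem the best ratio is $2$ for pure strategies~\cite{kmrs} and $e/(e-1)$ for mixed ones~\cite{kmmo}. When there are several offers, the best ratio depends on the prices, and the task is to compute the best mixed strategy from the price list.

Ai et al.~\cite{ai} posed this task for $n$ shops, each with its own rent and buying price. They considered four versions:
\begin{itemize}
\item \texttt{MSR}: the consumer stays in the shop she first chooses.
\item \texttt{MSR-S}: she may change shops, at a cost that depends on the pair of shops.
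\item \texttt{MSR-E}: each shop charges an entry fee, and she may not change shops.
\item \texttt{MSR-ES}: she may change shops, and pays the entry fee at every entry.
\end{itemize}
Their main result is a closed form and a linear time algorithm for \texttt{MSR}, to which \texttt{MSR-S} reduces. For the two versions with entry fees they describe the shape of the optimal strategy, but give no algorithm for finding it. They report an analytic solution of \texttt{MSR-E} for two shops. For both versions they conjecture that the objective is quasi-concave in the breakpoints of the strategy, and that a gradient iteration converges.

We solve a common generalization, \texttt{MSR-G}, in which entry fees and switching costs are unrelated and arbitrary. Two familiar settings need this freedom.

\textbf{1. Cloud contracts:} A contract has an upfront payment and an hourly price. The cost of changing contracts depends on both of them, since an upgrade may be discounted while a change of vendor requires moving data.

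\textbf{2. Power management:} An idle device has several sleep states, and the energy spent on a transition depends on the pair of states~\cite{ais}.

\subsection{Related Work}

Apart from~\cite{ai}, the closest work is that of Lotker, Patt-Shamir and Rawitz~\cite{lpr} on multislope ski rental. They compute the best mixed strategy to precision $\eps$ in time $O(k\log(1/\eps))$ for $k$ slopes, provided that the instance is \emph{additive}: every switch costs exactly the difference of two setup prices. Levi and Patt-Shamir~\cite{lp} find the optimal strategies for non-additive instances with two options. Augustine, Irani and Swamy~\cite{ais} allow general transition costs, and compute the best \emph{pure} strategy to any precision. For mixed strategies one can discretize time, as is done in~\cite{ai} for a two-shop example, but the size of the resulting problem grows with $1/\eps$ rather than $\log(1/\eps)$. We know of no earlier exact finite characterization, or algorithm polynomial in $\log(1/\eps)$, for \texttt{MSR-E}, \texttt{MSR-ES} or non-additive multislope ski rental with an arbitrary number of options.

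A second line of work asks for the worst ratio over all instances. For non-additive multislope ski rental it is $e$ for mixed strategies~\cite{lpr,acr} and $4$ for pure ones~\cite{meng}. Shin et al.~\cite{shin} prove the tight bound $e$ in a related model with rentals of fixed duration, and Wang et al.~\cite{wang} study \texttt{MSR} with predictions. These results do not identify the best mixed strategy for a given non-additive instance.

We use several earlier ideas. From~\cite{ai} we take the view of each switch as a ``virtual shop'', ordered by the ratio of price to saved rent. From~\cite{lpr} we take the decomposition of the offline cost into classic instances, the use of a single uniform threshold, and the ``tight'' strategy that spends its whole budget as early as possible. Lemma~\ref{lem:tight} is essentially their argument, applied to an averaged instance. Instances with widely separated scales, which we use in Section~\ref{sec:hard}, appear in the lower bounds of~\cite{acr,meng}.

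\subsection{Our Contributions}

Let $\lambda^*$ denote the optimal competitive ratio of an instance.
\begin{enumerate}
\item For every instance of \texttt{MSR-G}, we give a finite convex program whose value is exactly $1/\lambda^*$. We also extend the exponential form of the optimal strategy from \texttt{MSR} to \texttt{MSR-G} (Theorem~\ref{thm:main}).
\item We compute a strategy of ratio at most $(1+\eps)\lambda^*$ in time polynomial in the bit length of the instance and $\log(1/\eps)$ (Theorem~\ref{thm:alg}). This covers \texttt{MSR-E}, \texttt{MSR-ES} and non-additive multislope ski rental.
\item For \texttt{MSR-E}, we express $1/\lambda^*$ as the minimum of an explicit convex function of one variable, and obtain a nearly linear time algorithm (Theorem~\ref{thm:entry}). It is exact if some shop has no entry fee, and it solves \texttt{MSR} in linear time.
\item We reduce matrix games to \texttt{MSR-G} with only a constant-factor increase in the number of input values (Theorem~\ref{thm:hard}). A nearly linear time algorithm for \texttt{MSR-G} would therefore give one for matrix games at high precision.
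\end{enumerate}

\section{GENERAL PROBLEM}

We first show that a strategy can be separated into a finite-dimensional \emph{plan}, which says what switches are made, and a \emph{schedule}, which says when (Lemmas~\ref{lem:plan} and~\ref{lem:follow}). Lemmas~\ref{lem:tight}--\ref{lem:suff} then eliminate the schedule and give Theorem~\ref{thm:main}. The algorithm follows in Theorem~\ref{thm:alg}.

\subsection{Formulation}

There are $N$ \emph{options}. Option $i$ has a rent $r_i\ge0$ per unit time and an entry fee $a_i\in[0,\infty]$. Switching from $i$ to $j$ costs $c_{ij}\in[0,\infty]$. An infinite price forbids the action, and at least one entry fee is finite. A pure strategy enters an option at time $0$ and then switches at times of its choice. It may switch several times at one instant, but only finitely often in a bounded interval. A mixed strategy is a distribution over pure strategies.

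Let $F(t)$ be the expected total of the entry and switching fees paid in $[0,t]$, and let $R(t)$ be the expected rent of the option held at time $t$. If nature ends the trip at time $y$, the expected cost is
\[
C(y)=F(y)+\int_0^y R(t)\ud t .
\]
The ratio of the strategy is $\sup_{y>0}C(y)/\OPT(y)$, where $\OPT(y)$ is the least cost of a pure strategy for a trip of length $y$. We write $\lambda^*\in[1,\infty]$ for the infimum of the ratio over mixed strategies.

To obtain the problems of~\cite{ai}, make each shop $j$ an option and add an option $0$ for owning skis, with $r_0=0$, $a_0=c_{0j}=\infty$, and $c_{j0}$ equal to the buying price $b_j$. Between shops, $c_{ij}$ is $\infty$ in \texttt{MSR} and \texttt{MSR-E}, arbitrary in \texttt{MSR-S}, and $a_j$ in \texttt{MSR-ES}. In \texttt{MSR} and \texttt{MSR-S} the shops have no entry fees.

Since switches can be chained at one instant, we may replace all prices by shortest-path costs and delete the unreachable options. Then every $a_i$ is finite, and
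\begin{equation}\label{eq:tri}
a_j\le a_i+c_{ij},\qquad c_{ik}\le c_{ij}+c_{jk}.
\end{equation}
A pure strategy pays at least $a_i+r_iy$, where $i$ is the option of lowest rent that it visits by time $y$. Hence $\OPT(y)=\min_i(a_i+r_iy)$. With $a_*=\min_i a_i$ and $r_*=\min_i r_i$, this concave function can be written as
\begin{equation}\label{eq:opt}
\OPT(y)=a_*+r_*y+\sum_{k=1}^m\Delta_k\min\{y,s_k\},
\end{equation}
where $m<N$, $\Delta_k>0$ and $0<s_1<\dots<s_m$. We call the $s_k$ the \emph{offline breakpoints}, and write $\OPT'$ for the right derivative. If $m=0$, one option is optimal for every $y$ and the problem is trivial. We therefore assume $m\ge1$.

\subsubsection{Reducing the Strategy Space}

A \emph{move} is a pair $(i,j)$ with $r_i>r_j$ and $0<c_{ij}<\infty$. Its \emph{break-even time} is $c_{ij}/(r_i-r_j)$. Number the moves $1,\dots,M$ by nondecreasing break-even time.\footnote{We assume $M\ge1$. To arrange this, add an option whose entry fee and rent both exceed those of a lowest-rent option, and let it switch to that option at cost $1$. Entering the new option is dominated.} Move $l$ goes from $u_l$ to $v_l$, costs $c_l$, saves the rent $\rho_l$, and has break-even time $\tau_l=c_l/\rho_l$. Put $\tau_0=0$ and $w_l=\tau_l-\tau_{l-1}$, so that $w_1>0$ and $w_l\ge0$.

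A \emph{plan} is a pair $(x,f)\in\mathbb{R}_{\ge0}^N\times\mathbb{R}_{\ge0}^M$ such that
\[
\pi^l\triangleq x+\sum_{h\le l}f_h(\one_{v_h}-\one_{u_h})\ge0\qquad(l=0,\dots,M),
\]
where $\one_i$ is the $i$th unit vector. Its \emph{mass} is $\sum_i x_i$. One should picture an amount $x_i$ entering option $i$, after which the amounts $f_1,\dots,f_M$ are moved in this order. The fees and the rent after $l$ moves are
\[
F_l=\sum_i a_ix_i+\sum_{h\le l}c_hf_h,\qquad R_l=\sum_i r_ix_i-\sum_{h\le l}\rho_hf_h .
\]
Because the moves are sorted, for $\tau\ge0$ we have
\begin{equation}\label{eq:L}
L(\tau)\triangleq\min_{0\le l\le M}(F_l+R_l\tau)=F_0+R_0\tau+\sum_{l=1}^M f_l\min\{0,c_l-\rho_l\tau\}.
\end{equation}
Thus $L(\tau)$ is \emph{linear} in the plan. This is what allows us to average over routes through the options.

\begin{lemma}\label{lem:plan}
For every mixed strategy there is a plan of mass $1$ such that $L(\tau)\le F(t)+\tau R(t)$ for all $t,\tau\ge0$.
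\end{lemma}

In the other direction, a plan can be carried out at any speed. A \emph{schedule} for the plan is a continuous nonincreasing function $Q:[0,\infty)\to[R_M,\infty)$. Write $z^+=\max\{z,0\}$ and define
\[
\kappa(q)\triangleq F_0+\sum_{l=1}^M w_l(R_{l-1}-q)^+\qquad(q\ge R_M).
\]

\begin{lemma}\label{lem:follow}
Given a plan of mass $1$ and a schedule $Q$, there is a mixed strategy that uses only moves, and has made move $l$ by time $t$ with probability
\begin{equation}\label{eq:prob}
\frac{(R_{l-1}-Q(t))^+-(R_l-Q(t))^+}{\rho_l}.
\end{equation}
It satisfies $R(t)=\min\{R_0,Q(t)\}$ and $F(t)=\kappa(Q(t))$.
\end{lemma}

\subsection{Optimal Strategy of the Consumer}

Consider the following program in a plan $(x,f)$ and variables $z_{kl}$, for $k\le m$ and $l\le M$. We set $z_{k,M+1}=0$.
\begin{subequations}\label{P}
\begin{align}
\text{maximize}\quad&\sum_i x_i\notag\\
\text{subject to}\quad&(x,f)\text{ is a plan},\qquad F_0\le a_*,\label{Pa}\\
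&R_{l-1}\le r_*+\sum_{k=1}^m\Delta_kz_{kl}&&(l=1,\dots,M+1),\label{Pb}\\
&\sum_{l=1}^M w_l\ln\frac1{1-z_{kl}}\le s_k&&(k=1,\dots,m),\label{Pc}\\
&1>z_{k1}\ge\dots\ge z_{kM}\ge0&&(k=1,\dots,m).\label{Pd}
\end{align}
\end{subequations}
All constraints are linear except the $m$ convex constraints~\eqref{Pc}.

The program has a simple interpretation. The $k$th term of~\eqref{eq:opt} is an income of $\Delta_k$ per unit time that expires at time $s_k$. When move $l$ begins, a fraction $z_{kl}$ of this income is still being spent on rent, and the rest pays for moves. Constraint~\eqref{Pc} says that the fraction reaches zero before the income expires. The mass that can be financed in this way is the reciprocal of the ratio.

\begin{theorem}\label{thm:main}
The optimal value of~\eqref{P} is attained and equals $1/\lambda^*$, where $1/\infty=0$. If $\lambda^*<\infty$, there are an optimal mixed strategy and breakpoints $0=d_0\le d_1\le\dots\le d_M\le\infty$ with the following properties.
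\begin{itemize}
\item[(a)] $C(y)=\lambda^*\OPT(y)$ for $0<y<d_M$.
\item[(b)] No time $t>0$ carries a positive probability of switching, and no switch occurs after $d_M$. During $(d_{l-1},d_l)$ the only switch is move $l$. Its density $p_l$ satisfies
\[
c_l\,p_l(t)=\lambda^*\OPT'(t)-R(t),
\]
and is a constant multiple of $e^{t/\tau_l}$ between consecutive offline breakpoints.
\end{itemize}
\end{theorem}

In \texttt{MSR} the moves are the purchases, with break-even times $b_j/r_j$. Property (b) then gives the densities $\alpha_je^{r_jt/b_j}$ of~\cite[Theorem~1]{ai}, and the continuity of $R$ gives the matching condition stated there.

As an example, take one shop with entry fee $a$, rent $1$ and buying price $b$. Then $\tau_1=s_1=b$, so~\eqref{Pc} reads $z_{11}\le1-1/e$. The other constraints give $x_1\le z_{11}$ and $ax_1+(a+b)x_0\le a$. The value is $1-\frac{b}{e(a+b)}$, in agreement with~\cite[Section~3.1]{ai}.

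The theorem follows from three lemmas. The proofs of Lemmas~\ref{lem:plan}--\ref{lem:suff} are in Appendix~\ref{app:main}.

\begin{lemma}\label{lem:tight}
If some strategy has ratio at most $\lambda<\infty$, then some strategy of ratio at most $\lambda$ satisfies (a) and (b) with $\lambda$ in place of $\lambda^*$.
\end{lemma}

\begin{lemma}\label{lem:nec}
If some strategy has ratio at most $\lambda<\infty$, then~\eqref{P} has a feasible solution of value $1/\lambda$.
\end{lemma}

\begin{lemma}\label{lem:suff}
Every feasible solution of~\eqref{P} with value $X>0$ gives an explicit strategy of ratio at most $1/X$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The zero solution is feasible. Every ratio is at least $1$, so by Lemma~\ref{lem:suff} a feasible plan has mass at most $1$, and then $f_l\le1$ for all $l$. Also $z_{kl}\le z_{k1}\le1-e^{-s_k/\tau_1}$. Hence the feasible set is compact and the maximum is attained. By Lemmas~\ref{lem:nec} and~\ref{lem:suff} it equals $1/\lambda^*$, and a strategy of ratio $\lambda^*$ exists when $\lambda^*<\infty$. Apply Lemma~\ref{lem:tight} to that strategy.
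\end{proof}

\subsection{Computing the Optimal Strategy}

Program~\eqref{P} has $O(N^3)$ variables, and its size does not depend on the required precision. For fixed $z$ it is a linear program whose value is concave in $z$. We maximize this value by the ellipsoid method.

\begin{theorem}\label{thm:alg}
Given an instance with rational prices and $\eps\in(0,1]$, one can decide whether $\lambda^*<\infty$ and, if so, compute a rational feasible solution of~\eqref{P} of value at least $1/((1+\eps)\lambda^*)$. The running time is polynomial in the bit length of the instance and $\log(1/\eps)$. By Lemma~\ref{lem:suff}, the solution describes a strategy of ratio at most $(1+\eps)\lambda^*$.
\end{theorem}

The proof, including the treatment of rounding, is in Appendix~\ref{app:alg}.

\section{SKI RENTAL WITH ENTRY FEE}\label{sec:entry}

For \texttt{MSR-E} a general convex solver is unnecessary. Shop $j\in\{1,\dots,n\}$ has finite prices $a_j\ge0$, $r_j>0$ and $b_j>0$. The pure strategy $(j,t)$ enters shop $j$ and buys at time $t\in[0,\infty]$. It costs $a_j+r_j\min\{t,y\}$, plus $b_j$ if $t\le y$. Put $b_*=\min_j(a_j+b_j)$, so that $b_*>a_*$. In~\eqref{eq:opt} we now have $r_*=0$ and $m\le n$.

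We construct a one-parameter family of strategies for each player, and then search for the parameter at which they match.

\subsection{Strategy of Nature}

For $g\ge1/b_*$ with $ga_*<1$, define $H$ by
\begin{equation}\label{eq:H}
H(0)=0,\qquad H'(t)=\max_j\frac{1-ga_j-r_jH(t)}{b_j}.
\end{equation}
Put $G=H'$, and let $j(t)$ be a shop that attains the maximum at time $t$ and just after it. The right side of~\eqref{eq:H} is a convex, strictly decreasing, piecewise linear function of $H$, and it is positive at $0$. So $H$ increases toward the zero of this function without reaching it, and $G$ is positive and decreases to $0$. We may take $j(t)$ to visit each shop at most once, in order of increasing $b_j/r_j$. Outside a finite set,
\begin{equation}\label{eq:G}
G'(t)=-\frac{r_{j(t)}}{b_{j(t)}}\,G(t).
\end{equation}
Since $g(a_j+b_j)\ge1$ for all $j$, we have $G(0)\le g$. Let $\mu_g$ be the measure on $[0,\infty)$ with density $-G'$ and an atom $g-G(0)$ at $0$. Nature stops with a distribution proportional to $\OPT(y)\ud\mu_g(y)$. Define
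\[
\Phi(g)\triangleq ga_*+\sum_{k=1}^m\Delta_kH(s_k).
\]

\begin{lemma}\label{lem:dual}
The cost of every pure strategy $(j,t)$ has $\mu_g$-integral at least $1$, with equality if $0<t<\infty$ and $j=j(t)$. The $\mu_g$-integral of $\OPT$ is $\Phi(g)$. Consequently $\lambda^*\ge1/\Phi(g)$.
\end{lemma}

\subsection{Strategy of the Consumer}

Let $\nu_g$ be the measure on pure strategies that gives $(j(t),t)$ the density
\[
p(t)=\frac{1}{b_{j(t)}G(t)}\sum_{k:\,s_k>t}\Delta_kG(s_k)\qquad(0<t<s_m).
\]
Its mass is $X(g)=\int p(t)\ud t$, and it pays $A(g)=\int a_{j(t)}p(t)\ud t$ in entry fees.

\begin{lemma}\label{lem:primal}
For every $y\ge0$, the total cost of $\nu_g$ is $\OPT(y)+A(g)-a_*$. Moreover,
\begin{equation}\label{eq:slack}
X(g)=\Phi(g)+g\,(A(g)-a_*),
\end{equation}
and $\Phi$ is convex, with subgradient $a_*-A(g)$ at $g$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:entry}. They show that $\nu_g/X(g)$ is optimal whenever $A(g)=a_*$.

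If $a_*>0$, we also admit the endpoint $g=1/a_*$, where we set $\nu_g=0$, $X(g)=A(g)=0$ and $\Phi(g)=1$. At this point the bound $\lambda^*\ge1/\Phi(g)$ and identity~\eqref{eq:slack} are trivial, and the cost of $\nu_g$ is at most $\OPT(y)+A(g)-a_*$.

\subsection{A Nearly Linear Time Algorithm}

As the linear time bound of~\cite{ai} does, we count arithmetic operations, comparisons, exponentials and logarithms at unit cost.

\begin{theorem}\label{thm:entry}
In \texttt{MSR-E},
\[
1/\lambda^*=\inf\{\Phi(g):g\ge1/b_*,\ ga_*\le1\}.
\]
If $a_*>0$ and $\eps\in(0,1]$, Algorithm~\ref{alg} finds a strategy of ratio at most $(1+\eps)\lambda^*$ in time
\[
O\bigl(n\log(n/\eps)+n\log\log(2+b_*/a_*)\bigr).
\]
If $a_*=0$, it finds an exactly optimal strategy in time $O(n)$ after sorting.
\end{theorem}

\begin{algorithm}[htb]
\caption{Entry fee algorithm. The returned measure is to be divided by its mass.}\label{alg}
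\begin{algorithmic}[1]
\STATE Sort the shops by $r_j$ to compute~\eqref{eq:opt}, and also sort them by $b_j/r_j$.
\IF{$a_*=0$}
\STATE Return $\nu_g$ for $g=\max(\{1/b_*\}\cup\{1/a_j:a_j>0\})$.\label{line:free}
\ENDIF
\STATE $g_-\leftarrow1/b_*$; $g_+\leftarrow1/a_*$.
\IF{$A(g_-)\le a_*$}
\STATE Return $\nu_{g_-}$ plus an atom $(a_*-A(g_-))/b_*$ at $(j,0)$, where $a_j+b_j=b_*$.\label{line:atom}
\ENDIF
\WHILE{$g_+>(1+\eps/2)g_-$}
\STATE $g\leftarrow\sqrt{g_-g_+}$. If $A(g)>a_*$ then $g_-\leftarrow g$, else $g_+\leftarrow g$.
\ENDWHILE
\STATE Return $\omega\nu_{g_-}+(1-\omega)\nu_{g_+}$, where $\omega A(g_-)+(1-\omega)A(g_+)=a_*$.\label{line:mix}
\end{algorithmic}
\end{algorithm}

\begin{proof}
In line~\ref{line:free}, a shop with $a_j>0$ has a nonpositive term in~\eqref{eq:H}, so it is never $j(t)$. Thus $A(g)=0=a_*$. In line~\ref{line:atom}, the atom adds $a_*-A(g_-)$ to the cost and $g_-(a_*-A(g_-))$ to the mass. In both cases, Lemma~\ref{lem:primal} shows that the returned measure costs exactly $\OPT(y)$ and has mass $\Phi(g)$ for the parameter $g$ used. By Lemma~\ref{lem:dual}, its normalization is optimal.

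The loop maintains $A(g_-)>a_*\ge A(g_+)$. So in line~\ref{line:mix} we have $\omega\in[0,1]$, and the measure costs at most $\OPT(y)$. Put
\[
\xi=\omega(A(g_-)-a_*)=(1-\omega)(a_*-A(g_+))\le a_*,
\qquad\Phi_0=\min\{\Phi(g_-),\Phi(g_+)\}\ge g_-a_* .
\]
By~\eqref{eq:slack}, the mass of the measure is at least
\[
\Phi_0-(g_+-g_-)\xi\ \ge\ \Phi_0-\tfrac\eps2 g_-a_*\ \ge\ (1-\eps/2)\Phi_0\ \ge\ \Phi_0/(1+\eps).
\]
The ratio is therefore at most $(1+\eps)/\Phi_0\le(1+\eps)\lambda^*$. Letting $\eps\to0$ and using Lemma~\ref{lem:dual} gives the formula for $\lambda^*$.

It remains to bound the time. The slopes $-r_j/b_j$ of the lines in~\eqref{eq:H} do not depend on $g$. After one sort, a stack scan therefore finds their upper envelope in time $O(n)$ for any $g$. By~\eqref{eq:G}, a piece of shop $j$ on which $G$ falls from $G_1$ to $G_2$ lasts for time $(b_j/r_j)\ln(G_1/G_2)$; the last piece lasts forever. Merging these times with the $s_k$ cuts $(0,s_m)$ into at most $2n$ intervals. On each of them $G$ and $p$ are single exponentials. Hence $\nu_g$, $X(g)$ and $A(g)$ take time $O(n)$. Finally, each iteration halves $\ln(g_+/g_-)$, which starts at $\ln(b_*/a_*)$.
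\end{proof}

For \texttt{MSR}, the formula reduces to $\lambda^*=1/\bigl(H(s_1)\min_jr_j\bigr)$, where $H$ does not depend on $g$.

\section{SKI RENTAL AND MATRIX GAMES}\label{sec:hard}

One would like the running time of Theorem~\ref{thm:entry} for all of \texttt{MSR-G}. The next theorem shows what this would entail. For a matrix $\Gamma$, let $v(\Gamma)=\min_x\max_k(x^{\top}\Gamma)_k$, where $x$ ranges over distributions on the rows. After shifting and scaling, the entries of any matrix lie in $[1,2]$.

\begin{theorem}\label{thm:hard}
Given $\Gamma\in[1,2]^{n_1\times n_2}$ and an integer $D\ge2$, one can build in $O(n_1n_2)$ arithmetic operations an instance of \texttt{MSR-G} such that
\[
0\le v(\Gamma)-(1-1/e)\lambda^*\le\frac7{D-1}.
\]
The instance has $O(n_1n_2)$ finite prices, and the positive ones differ by a factor of at most $D^{O(n_2)}$.
\end{theorem}

Each row becomes a chain of options, and each column becomes a time scale at which the consumer faces a classic ski rental problem. The proof is in Appendix~\ref{app:hard}.

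Suppose that \texttt{MSR-G} could be solved within the bound of Theorem~\ref{thm:entry}, with $n$ replaced by the number of finite prices and $b_*/a_*$ by their spread. Taking $D=\lceil1/\eps\rceil+1$, we would obtain $v(\Gamma)$ to precision $O(\eps)$ in $O(n_1n_2\log(n_1n_2/\eps))$ operations. We know of no such algorithm for matrix games, which are equivalent to linear programs~\cite{adler}. This is a reduction, not an unconditional lower bound.

\section{CONCLUSIONS}

For arbitrary entry fees and switching costs, the optimal mixed strategy is determined by the convex program~\eqref{P} and can be computed to any precision in polynomial time. This supplies the convergent algorithms that Ai et al.\ sought for \texttt{MSR-E} and \texttt{MSR-ES}. Our variables are masses and budget shares rather than breakpoints, so we neither use nor decide their conjecture on quasi-concavity in the breakpoints.

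One case of the complexity question remains open. We have a nearly linear time algorithm for \texttt{MSR-E} and a barrier to one for \texttt{MSR-G}, but only polynomial time for \texttt{MSR-ES}. The reduction of Theorem~\ref{thm:hard} does not apply to \texttt{MSR-ES}, because it needs switching costs that depend on the option being left.

\appendix

\section{PROOF OF THEOREM~\ref{thm:main}}\label{app:main}

\subsection{Proof of Lemma~\ref{lem:plan}}

Consider first a pure strategy. List the options it ever visits, in order of first visit, as $i_0,\dots,i_k$. Attach to position $h$ the line
\[
\ell_h(\tau)=a_{i_0}+c_{i_0i_1}+\dots+c_{i_{h-1}i_h}+r_{i_h}\tau .
\]
By~\eqref{eq:tri}, its intercept is at most the fees paid on first reaching $i_h$. Hence
\begin{equation}\label{eq:lines}
\min_h\ell_h(\tau)\le F(t)+\tau R(t)\qquad(t,\tau\ge0).
\end{equation}

Call a line \emph{essential} if it is strictly below all the others at some $\tau\ge0$. While some line is not essential, delete the first such option from the list and recompute the lines. Removing the line does not change the minimum, and by~\eqref{eq:tri} recomputing raises no intercept. So~\eqref{eq:lines} is preserved.

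At the end every line is essential. The intercepts are nondecreasing along the list, so they must be strictly increasing and the slopes must be strictly decreasing. Thus consecutive options are joined by moves, and the lines appear on the lower envelope in list order. The crossing points of consecutive lines therefore increase strictly, and these points are the break-even times of the moves. Put $x_i=1$ for the first option of the list, $f_l=1$ for its moves, and zero elsewhere. This is a plan of mass $1$ with $L=\min_h\ell_h$.

For a mixed strategy, average these plans, of which there are finitely many. The plans of mass $1$ form a convex set and $L(\tau)$ is linear by~\eqref{eq:L}, so the claim follows by taking expectations in~\eqref{eq:lines}.\qed

\subsection{Proof of Lemma~\ref{lem:follow}}

The consumer first draws a route. It starts at option $i$ with probability $x_i$. For $l=1,\dots,M$, if the route currently ends at $u_l$, she appends move $l$ with probability $f_l/\pi^{l-1}_{u_l}$. This is at most $1$ because $\pi^l\ge0$. By induction, the end of the route after step $l$ has distribution $\pi^l$, and move $l$ lies on the route with probability $f_l$.

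She then draws an independent uniform $U\in(0,1)$. She makes each move $l$ of her route at the first time when $Q(t)\le R_{l-1}-U\rho_lf_l$, and never if there is no such time. These thresholds lie in $(R_l,R_{l-1})$, so they decrease along the route and the moves are made in order. Since $R_{l-1}-R_l=\rho_lf_l$, the probability of having made move $l$ by time $t$ is~\eqref{eq:prob}.

Write $B_l=(R_l-Q(t))^+$, and note that $B_M=0$. Then
\begin{align*}
R(t)&=R_0-\sum_l(B_{l-1}-B_l)=\min\{R_0,Q(t)\},\\
F(t)&=F_0+\sum_l\tau_l(B_{l-1}-B_l)=F_0+\sum_lw_lB_{l-1}=\kappa(Q(t)).\tag*{\qed}
\end{align*}

\subsection{Proof of Lemma~\ref{lem:tight}}

Let $F$ and $R$ belong to a strategy of ratio at most $\lambda$, and take the plan given by Lemma~\ref{lem:plan}. For real $S$ define
\[
\psi(S)=\max\Bigl\{R_M,\ \max_{1\le l\le M}\frac{L(\tau_l)-S}{\tau_l}\Bigr\}.
\]
This function is nonincreasing and Lipschitz with constant $1/\tau_1$. Every point $(S,q)$ of the segment from $(F_{l-1},R_{l-1})$ to $(F_l,R_l)$ satisfies $S+\tau q\ge L(\tau)$ for all $\tau\ge 0$, with equality at $\tau_l$. Therefore
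\[
\psi(S)=R_{l-1}-\frac{S-F_{l-1}}{\tau_l}\quad\text{on }[F_{l-1},F_l],
\qquad\psi(S)=R_M\quad\text{for }S\ge F_M .
\]
The function $\kappa$ is affine on the same segments and satisfies $\kappa(R_l)=F_l$. So $\kappa(\psi(S))=\min\{S,F_M\}$ for $S\ge F_0$.

Lemma~\ref{lem:plan}, applied at each $\tau_l$ and as $\tau\to\infty$, gives $R(t)\ge\psi(F(t))$. At $\tau=0$ it gives $F_0\le F(0)$. Also $F(0)\le\lambda a_*$, by letting $y\to0$ in $F(0)\le C(y)\le\lambda\OPT(y)$.

Let $S$ be the solution of
\begin{equation}\label{eq:S}
S(0)=\lambda a_*,\qquad S'(t)=\lambda\OPT'(t)-\psi(S(t)),
\end{equation}
where derivatives are taken from the right. We claim that $S'\ge0$.

Put $T(y)=\lambda\OPT(y)-\int_0^yR$. Then $T\ge F\ge0$, so almost everywhere
\[
T'=\lambda\OPT'-R\le\lambda\OPT'-\psi(T).
\]
Thus $(T-S)'\le|T-S|/\tau_1$ and $T(0)=S(0)$. Gr\"onwall's inequality gives $S\ge T\ge0$. Now suppose that $S'(t_0)=-\delta<0$. Both $\OPT'$ and $\psi$ are nonincreasing, so $S'(t)\le-\delta$ at every $t\ge t_0$ with $S(t)\le S(t_0)$. Hence $S$ never returns to $S(t_0)$ and tends to $-\infty$. This contradiction proves the claim.

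It follows that $S\ge F_0$ and that $Q=\psi(S)$ is a schedule, with
\begin{equation}\label{eq:Q}
R_M\le Q(t)\le\min\{R_0,\lambda\OPT'(t)\}.
\end{equation}
By Lemma~\ref{lem:follow} and~\eqref{eq:S}, the strategy that follows $Q$ has expected rent $Q(t)$ and expected cost
\[
\min\{S(y),F_M\}+\int_0^yQ(t)\ud t=\lambda\OPT(y)-(S(y)-F_M)^+ .
\]
So its ratio is at most $\lambda$. Define $d_l=\inf\{t\ge0:S(t)\ge F_l\}$, with $\inf\emptyset=\infty$. Then $d_0=0$, and (a) holds.

The probabilities~\eqref{eq:prob} are continuous in $t$ and constant after $d_M$. On $(d_{l-1},d_l)$ only the probability of move $l$ changes, and it equals $(S(t)-F_{l-1})/c_l$. So $c_lp_l=S'=\lambda\OPT'-Q$. Where $\OPT'$ is constant we have $S''=-Q'=S'/\tau_l$, so $p_l$ is a multiple of $e^{t/\tau_l}$. This proves (b).\qed

\subsection{Proof of Lemma~\ref{lem:nec}}

We keep the plan, the schedule $Q$ and the breakpoints $d_l$ of the previous proof.

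\textbf{Step 1: absorbing the moves made at time $0$.} Let $x'$ be the distribution of the option held once these moves are made. Let $f'_l$ be the probability that move $l$ lies on the route but is not made at time $0$. The moves made at time $0$ form a prefix of the route, so $(x',f')$ is a plan of mass $1$. By~\eqref{eq:prob} its rents are $R'_l=\min\{R_l,Q(0)\}$. By~\eqref{eq:tri} its entry fees satisfy $F'_0\le\kappa(Q(0))\le\lambda a_*$.

If $d_l<\infty$, then $R'_l\le Q(d_l)$, since either $d_l=0$ or $S(d_l)=F_l$. If $d_l=\infty$, then $R_l\le Q(t)$ for all $t$, and~\eqref{eq:Q} gives $R'_l\le\lambda r_*$. Inequality~\eqref{eq:Q} also gives $R'_M\le\lambda r_*$.

\textbf{Step 2: bounding the rent.} Define
\[
\theta(t)=\sum_{l:\,d_{l-1}\le t}w_l,\qquad E(t)=\exp\Bigl(-\int_0^t\frac{\ud u}{\theta(u)}\Bigr).
\]
Then $\theta=\tau_l$ on $(d_{l-1},d_l)$ and $\theta=\tau_M$ after $d_M$. In particular $E(t)\to0$. Almost everywhere we have
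\[
\theta Q'\ge Q-\lambda\OPT' .
\]
Indeed, before $d_M$ this is an equality by~\eqref{eq:S}, and after $d_M$ it follows from $Q'=0$ and~\eqref{eq:Q}. Hence $(EQ)'\ge\lambda\OPT'\cdot E'$. Integrating from $t$ to $\infty$ and using~\eqref{eq:opt}, we get
\begin{equation}\label{eq:back}
Q(t)\le\lambda\Bigl(r_*+\sum_k\Delta_k\bigl(1-E(s_k)/E(t)\bigr)^+\Bigr).
\end{equation}

\textbf{Step 3: choosing $z$.} Put $z_{kl}=1-E(s_k)/E(d_{l-1})$ if $d_{l-1}<s_k$, and $z_{kl}=0$ otherwise. Then~\eqref{Pd} holds. By Step~1 and~\eqref{eq:back}, the plan $(x'/\lambda,f'/\lambda)$ satisfies~\eqref{Pa} and~\eqref{Pb}. Finally,
\[
\sum_lw_l\ln\frac1{1-z_{kl}}
=\sum_lw_l\int_0^{s_k}\frac{\one[d_{l-1}\le t]}{\theta(t)}\ud t
=\int_0^{s_k}\frac{\theta(t)}{\theta(t)}\ud t=s_k ,
\]
which is~\eqref{Pc}. The mass of the plan is $1/\lambda$.\qed

\subsection{Proof of Lemma~\ref{lem:suff}}

Put $\lambda=1/X$ and multiply the plan by $\lambda$. It now has mass $1$, and
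\begin{equation}\label{eq:scaled}
F_0\le\lambda a_*,\qquad R_{l-1}\le\lambda\Bigl(r_*+\sum_k\Delta_kz_{kl}\Bigr),\qquad R_M\le\lambda r_* .
\end{equation}

Fix $k$, and let $T_k\le s_k$ be the left side of~\eqref{Pc}. The function
\[
\zeta\mapsto\sum_lw_l\Bigl(\ln\frac{1-\zeta}{1-z_{kl}}\Bigr)^+
\]
is continuous on $[0,z_{k1}]$, and decreases strictly from $T_k$ to $0$ because $w_1>0$. Let $\zeta_k(t)$ be its inverse for $t\le T_k$, and put $\zeta_k(t)=0$ for $t>T_k$. Define
\[
\varphi_k(t)=\sum_lw_l\,(z_{kl}-\zeta_k(t))^+ .
\]
When $z_{k,l+1}<\zeta_k(t)<z_{kl}$, exactly the first $l$ terms are active in both sums, and their weights add up to $\tau_l$. Differentiation gives $-\tau_l\zeta_k'=1-\zeta_k$ and $\varphi_k'=-\tau_l\zeta_k'$. Hence $\varphi_k'+\zeta_k=1$ at all but finitely many points of $(0,T_k)$. Since $\varphi_k(0)=0$,
\begin{equation}\label{eq:unit}
\varphi_k(y)+\int_0^y\zeta_k(t)\ud t=\min\{y,T_k\}\le\min\{y,s_k\}.
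\end{equation}

Apply Lemma~\ref{lem:follow} with $Q(t)=\lambda(r_*+\sum_k\Delta_k\zeta_k(t))$, which is a schedule by~\eqref{eq:scaled}. The expected rent is at most $Q(t)$. By~\eqref{eq:scaled}, the expected fees are
\[
\kappa(Q(y))\le\lambda a_*+\lambda\sum_lw_l\Bigl(\sum_k\Delta_k(z_{kl}-\zeta_k(y))\Bigr)^+
\le\lambda a_*+\lambda\sum_k\Delta_k\varphi_k(y).
\]
Adding the rent and using~\eqref{eq:unit} and~\eqref{eq:opt} gives $C(y)\le\lambda\OPT(y)$.\qed

\section{COMPUTING THE OPTIMAL STRATEGY}\label{app:alg}

We prove Theorem~\ref{thm:alg} using the reduction from weak optimization to weak membership~\cite[Section~4.3]{gls}, in the following form.

\begin{quote}
Let $\calK\subset\mathbb{R}^d$ be compact and convex. Suppose we are given a rational ball of radius $\sigma$ inside $\calK$ and a rational ball containing $\calK$. Suppose also that an oracle, given a rational point $u$ and $\delta>0$, correctly asserts either $u\notin\calK$ or $\operatorname{dist}(u,\calK)\le\delta$. Then, for a rational linear function $\ell$ and rational $0<\delta<\sigma$, one can find in oracle-polynomial time a rational point $u$ such that $\operatorname{dist}(u,\calK)\le\delta$, and $\ell(u)\ge\ell(u')-\delta$ for every $u'$ whose $\delta$-ball lies in $\calK$.
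\end{quote}

The data of~\eqref{P} are rational, and are computed in polynomial time by shortest paths, a lower envelope and sorting. Let $Z$ be the set defined by~\eqref{Pc} and~\eqref{Pd}. Let $V(z)\ge0$ be the largest mass of a plan satisfying~\eqref{Pa} and~\eqref{Pb}. For rational $z$, this is the value of a rational linear program. Put $d=mM+1$ and
\[
\calK=\{(z,X):z\in Z,\ -1\le X\le V(z)\}.
\]
This set is a projection of a compact convex set, so it is compact and convex. By Theorem~\ref{thm:main} it lies in $[-1,1]^d$, and the maximum of $X$ on it is $X^*=1/\lambda^*$.

\textbf{An inner ball.} Put
\[
\beta=\min\Bigl\{\frac12,\frac{s_1}{2\tau_M}\Bigr\},\qquad
\sigma=\frac{\beta}{2(M+1)},\qquad z^0_{kl}=2\sigma(M+1-l).
\]
Every $z$ within distance $\sigma$ of $z^0$ satisfies~\eqref{Pd} and has entries at most $\beta$. It also satisfies~\eqref{Pc}, because $\ln\frac1{1-\beta}\le2\beta$ and $\sum_lw_l=\tau_M$. So $\calK$ contains the ball of radius $\sigma$ about $u^0=(z^0,-1/2)$.

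Compute $X^0=V(z^0)\le X^*$ exactly. An optimal plan multiplied by $2\sigma$ is feasible for $z^0$, so $X^0=0$ if and only if $\lambda^*=\infty$. Assume from now on that $X^0>0$. Being the value of a linear program of polynomial size, $X^0$ has polynomial bit length.

\textbf{The oracle.} Given $u=(z,X)$ and $\delta$, test~\eqref{Pd}, $|X|\le1$ and $X\le V(z)$ exactly. If a test fails, then $u\notin\calK$. Otherwise put $\gamma=\delta/(2d)$, and compute the left side of each constraint~\eqref{Pc} to within $\gamma s_k$. This takes polynomial time. If some result exceeds $(1+\gamma)s_k$, then $u\notin\calK$.

If none does, each true left side is at most $(1+2\gamma)s_k$. These functions are convex and vanish at $0$, so $z/(1+2\gamma)\in Z$. Dividing a plan by $1+2\gamma$ along with $z$ preserves~\eqref{Pa} and~\eqref{Pb}. Hence $u/(1+2\gamma)\in\calK$, and this point is within $2\gamma\sqrt d\le\delta$ of $u$.

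\textbf{Rounding.} We may assume that $\eps$ is a power of $2$. Put $\eta=\eps X^0/8$ and $\delta=\eta\sigma$. Maximize the coordinate $X$ with precision $\delta$, obtaining a point $u$. If $u^*$ is a true maximizer, the $\delta$-ball about $(1-\eta)u^*+\eta u^0$ lies in $\calK$. Therefore $X(u)\ge X^*-3\eta/2-\delta$.

Write $u=u'+\mathbf e$ with $u'\in\calK$ and $\|\mathbf e\|\le\delta$. The rational point
\[
\hat u=(1-\eta)u+\eta u^0=(1-\eta)u'+\eta\Bigl(u^0+\frac{1-\eta}{\eta}\,\mathbf e\Bigr)
\]
lies in $\calK$, and
\[
X(\hat u)\ge X^*-3\eta-\delta\ge X^*-4\eta\ge(1-\eps/2)X^*\ge X^*/(1+\eps).
\]
Solving the linear program at the $z$-part of $\hat u$ gives the required rational plan.\qed

\section{MSR-E}\label{app:entry}

\subsection{Proof of Lemma~\ref{lem:dual}}

The measure $\mu_g$ has total mass $g$. We have $\mu_g([t,\infty))=G(t)$ for $t>0$, and $\mu_g([0,\infty))\ge G(0)$. Hence $\int\min\{t,y\}\ud\mu_g(y)=H(t)$. By~\eqref{eq:opt}, the integral of $\OPT$ is $\Phi(g)$.

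For finite $t$, the integral of the cost of $(j,t)$ is at least
\[
ga_j+r_jH(t)+b_jG(t),
\]
with equality if $t>0$. By~\eqref{eq:H} this expression is at least $1$, and it equals $1$ for $j=j(t)$. The case $t=\infty$ follows by letting $t\to\infty$, since $G(t)\to0$.

A strategy of ratio $\lambda$ satisfies $C(y)\le\lambda\OPT(y)$ for $y>0$. It does so at $y=0$ as well, because $C$ is nondecreasing and $\OPT$ is continuous. Integrating gives $1\le\lambda\Phi(g)$.\qed

\subsection{Proof of Lemma~\ref{lem:primal}}

Put $W(t)=\sum_{k:\,s_k>t}\Delta_kG(s_k)$. At time $t$, the measure $\nu_g$ spends on purchases at rate $b_{j(t)}p(t)=W(t)/G(t)$. By~\eqref{eq:G} we have $r_{j(u)}p(u)=W(u)\,(1/G)'(u)$. So it spends on rent at rate
\[
\int_t^{\infty}r_{j(u)}p(u)\ud u
=\sum_{k:\,s_k>t}\Delta_kG(s_k)\Bigl(\frac1{G(s_k)}-\frac1{G(t)}\Bigr)
=\OPT'(t)-\frac{W(t)}{G(t)} .
\]
The two rates add up to $\OPT'(t)$. The total cost at $y$ is therefore $A(g)+\OPT(y)-a_*$.

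Integrate this cost against $\mu_{g'}$, for any $g'\ge1/b_*$ with $g'a_*<1$. Lemma~\ref{lem:dual} gives
\[
X(g)\le\Phi(g')+g'(A(g)-a_*),
\]
with equality when $g'=g$. This proves~\eqref{eq:slack}. Subtracting~\eqref{eq:slack} from the inequality gives
\[
\Phi(g')\ge\Phi(g)+(g'-g)(a_*-A(g)),
\]
which proves the last claim.\qed

\section{MATRIX GAMES}\label{app:hard}

We prove Theorem~\ref{thm:hard}. Write $v=v(\Gamma)$, and for $k=1,\dots,n_2$ put $s_k=D^{2k}$ and $\Delta_k=D^{-k}$. The instance has two kinds of options. All prices not listed are infinite.
\begin{itemize}
\item For $k=0,\dots,n_2$ there is a \emph{benchmark} option $o_k$, with entry fee $\sum_{h\le k}\Delta_hs_h$ and rent $\sum_{h>k}\Delta_h$.
\item For each row $i$ there is a \emph{chain} of options $(i,0),\dots,(i,n_2)$. Option $(i,k)$ has rent $\sum_{h>k}\Gamma_{ih}\Delta_h$. Entering $(i,0)$ is free, and switching from $(i,k-1)$ to $(i,k)$ costs $\Gamma_{ik}\Delta_ks_k$.
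\end{itemize}
The bounds on the size of the instance are immediate. A consumer who follows chain $i$ and switches at times $t_1\le\dots\le t_{n_2}\le\infty$ pays
\begin{equation}\label{eq:chain}
\sum_k\Gamma_{ik}\Delta_k\bigl(\min\{y,t_k\}+s_k\one[t_k\le y]\bigr).
\end{equation}
Since $\Gamma_{ik}\ge1$, the benchmark options determine the offline cost, and $\OPT(y)=\sum_k\Delta_k\min\{y,s_k\}$.

\textbf{Upper bound.} Choose the chain from an optimal distribution $x$ on the rows. Independently, draw $\xi\in[0,1]$ with density $e^\xi/(e-1)$, and put $t_k=\xi s_k$. As in the classic problem~\cite{kmmo}, the $k$th bracket in~\eqref{eq:chain} has expectation $\frac e{e-1}\min\{y,s_k\}$. Since $(x^\top\Gamma)_k\le v$ for every $k$, we get $\lambda^*\le\frac e{e-1}v$. In particular $\lambda^*<3.2$.

\textbf{Lower bound.} Consider a strategy of finite ratio $\lambda$. It enters $o_k$ with probability zero for $k\ge1$, because the entry fee is positive and $\OPT(y)\to0$ as $y\to0$. It also enters $o_0$ with probability zero, because it would then pay a positive rent forever while $\OPT$ is bounded. So it chooses a chain, from some distribution $x$. Fix a column $k$ with $(x^\top\Gamma)_k\ge v$.

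Let $y$ be exponentially distributed with mean $s_k$. For every value of $t_k$, the $k$th bracket in~\eqref{eq:chain} has expectation
\[
s_k(1-e^{-t_k/s_k})+s_ke^{-t_k/s_k}=s_k .
\]
Hence $\mathbb{E}\,C(y)\ge v\Delta_ks_k=vD^k$. On the other hand,
\[
\mathbb{E}\,\OPT(y)\le(1-1/e)\Delta_ks_k+\sum_{h<k}\Delta_hs_h+s_k\sum_{h>k}\Delta_h
\le D^k\Bigl(1-\frac1e+\frac2{D-1}\Bigr).
\]
Therefore $v\le\lambda(1-1/e+2/(D-1))$. Taking the infimum over strategies and combining the two bounds, we obtain
\[
0\le v-(1-1/e)\lambda^*\le\frac{2\lambda^*}{D-1}\le\frac7{D-1}.\tag*{\qed}
\]

\end{document}
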